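# A proof of Petz's curvature conjecture, for the Kubo–Mori and Wigner–Yanase–Dyson metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petz conjectured in 1994 that the scalar curvature of the Kubo–Mori metric on density matrices increases as the state becomes more mixed. We prove this in every dimension, in the stronger form that the curvature is strictly concave. The same holds for the Wigner–Yanase–Dyson metrics with any parameter $p\in(0,1)$, except $p=\frac12$, where the curvature is constant. This also proves a conjecture of Gibilisco and Isola.

## 1. Introduction

Let $\mathcal D_n$, $n\ge2$, be the manifold of positive definite $n\times n$ matrices of trace one. By the work of Chentsov, Morozova and Petz [P96], the Riemannian metrics that contract under quantum channels have the form $K_\rho(X,X)=\operatorname{Tr}X\,c(L_\rho,R_\rho)X$. The Wigner–Yanase–Dyson (WYD) metrics [PH] and their limit, the Kubo–Mori metric, are given by

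$$c_p(x,y)=\frac{(x^p-y^p)(x^{1-p}-y^{1-p})}{p(1-p)(x-y)^2}\quad(0<p<1),\qquad c_0(x,y)=c_1(x,y)=\frac{\log x-\log y}{x-y}.$$

For $0<p<1$, the squared length of $i[\rho,A]$ is a multiple of the WYD skew information. The Kubo–Mori metric is minus the Hessian of the von Neumann entropy. Write $\operatorname{Scal}_p$ for the scalar curvature of the metric given by $c_p$.

The main requirement of Wigner and Yanase for a measure of information was that it decrease under mixing. Hansen [H] proved this for the skew information of every regular monotone metric, generalizing Lieb's theorem. The corresponding question for curvature has remained open. Curvature controls the volume of small balls, and Petz interpreted it as an average statistical uncertainty.

**Petz's conjecture** [P94]. If $\rho$ is more mixed than $\rho'$ in the majorization order, written $\rho\prec\rho'$, then $\operatorname{Scal}_0(\rho)\ge\operatorname{Scal}_0(\rho')$.

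To my knowledge, the best previous results are the following.

- Petz proved the case $n=2$ [P94].
- Dittmann [Di] computed the curvature of every monotone metric. He reduced the conjecture to the concavity of a function of three variables, for which he had numerical evidence. Michor, Petz and Andai [MPA] computed the Kubo–Mori curvature for real matrices.
- Andai [A1] proved monotonicity for some of the summands in the curvature formula, and showed that the complex case implies the real case. He also found monotone metrics whose curvature is not monotone [A2].
- Gibilisco and Isola proved that $\operatorname{Scal}_{1/2}$ is constant [GI03]. In [GI05] they conjectured that $\operatorname{Scal}_p$ increases under mixing for all $p$ sufficiently close to $0$ or $1$ (their parameter is our $1/p$). They noted that no monotone metric with strictly monotone curvature was known.

**Theorem 1.** *Let $n\ge2$ and $p\in[0,1]$, $p\ne\frac12$. Then $\operatorname{Scal}_p$ is strictly concave on $\mathcal D_n$, for both complex and real density matrices.*

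**Corollary 2.** *Under the same assumptions:*

1. *If $\rho\prec\rho'$ and their spectra differ, then $\operatorname{Scal}_p(\rho)>\operatorname{Scal}_p(\rho')$. In particular, both conjectures above are true.*
2. *The curvature at the Gibbs state of a non-scalar Hamiltonian increases strictly with the temperature.*
3. *The maximum is attained only at $\mathbb 1/n$. In the complex case it equals*
$$\tfrac14(n^2-1)(n^2-2)-\tfrac18(1-2p)^2n^2(n^2-1).$$

Hansen obtains convexity from integral representations, whose measures are imaginary parts on the negative axis. We apply this idea to the curvature in three variables. It replaces a Hessian inequality by a scalar inequality at a point with one negative "eigenvalue". An algebraic identity (Lemma 4) makes that inequality tractable.

Sections 2–4 prove Petz's conjecture. Sections 5–6 treat $0<p<1$. We do not consider parameters outside $[0,1]$.

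**Notation.** Since $c_p=c_{1-p}$, we assume
$$0\le p<\tfrac12,\qquad q=1-p,\qquad \varepsilon=q-p.$$
At $p=0$, formulas are understood as limits. "Decreasing" and "increasing" are meant weakly. We put
$$\operatorname{shc}s=\frac{\sinh s}{s},\qquad \ell(s)=\frac1{1+e^{-s}},\qquad P(s)=s^2+\pi^2 .$$

## 2. The curvature

Let $\theta(x)=(x^p-1)/p$ and $\eta(x)=(x^q-1)/q$. Write $\theta_{xy}=\theta(x)-\theta(y)$, and similarly $\eta_{xy}$. Define
$$m(x,y)=\frac{\eta_{xy}}{\theta_{xy}},\qquad a(x,y)=x\,\partial_x\log m(x,y)=\frac{x^q}{\eta_{xy}}-\frac{x^p}{\theta_{xy}}.$$
Then $a(x,y)=\alpha(\log x-\log y)$, where
$$\alpha(\zeta)=\frac\varepsilon2+\frac q2\coth\frac{q\zeta}2-\frac p2\coth\frac{p\zeta}2. \tag{1}$$
In particular $a(x,y)+a(y,x)=\varepsilon$.

The second divided difference $m(x,y,z)=(m(x,y)-m(x,z))/\theta_{yz}$ is symmetric. Put
$$S=\sum_{\rm cyc}\frac{a(x,y)a(x,z)}x,\qquad T=\frac{m(x,y,z)^2}{m(x,y)m(y,z)m(z,x)},\qquad W=2S-3T,$$
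$$U=\Big(\frac1x+\frac1y\Big)a(x,y)a(y,x),\qquad V=\frac{a(x,y)^2}x+\frac{a(y,x)^2}y .$$
These five functions are symmetric and homogeneous of degree $-1$.

**Proposition 3.** *Let $\beta=1$ in the real case and $\beta=2$ in the complex case, and let $D=\dim\mathcal D_n$. If $\rho$ has eigenvalues $x_1,\dots,x_n$, then*
$$\operatorname{Scal}_p(\rho)=\frac{D(D-1)}4-\frac\beta4\sum_{i<j}\big(2U+(\beta-1)V\big)(x_i,x_j)-\frac{\beta^2}4\sum_{i<j<k}W(x_i,x_j,x_k). \tag{2}$$

Formulas of this kind are due to [Di, MPA]. We derive the form we need.

*Proof.* On the cone of all positive definite matrices, the metric is $\operatorname{Tr}\,d\theta(\rho)\,d\eta(\rho)$. In the coordinate $\Theta=\theta(\rho)$ it is the Hessian of $\operatorname{Tr}F(\Theta)$, where $F'=\eta\circ\theta^{-1}$. A Hessian metric whose potential has third derivative $C$ has scalar curvature $\frac14(|C|^2-|\operatorname{tr}C|^2)$; see [Sh].

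Take $\rho$ diagonal, and write $m_{ij}=m(x_i,x_j)$ and so on. The divided-difference formulas for derivatives of matrix functions give, in the coordinate $\Theta$,
$$K(X,X)=\sum_{i,j}m_{ij}|X_{ij}|^2,\qquad C(X,X,X)=2\sum_{i,j,k}m_{ijk}X_{ij}X_{jk}X_{ki}.$$
Use the orthonormal coordinates $\xi_i=\sqrt{m_{ii}}\,X_{ii}$ and $\xi_{ij}=\sqrt{2m_{ij}}\,X_{ij}$. Since $m_{iij}/(m_{ij}\sqrt{m_{ii}})=a_{ij}/\sqrt{x_i}$,
$$C(X,X,X)=\sum_i\frac{\varepsilon\,\xi_i^3}{\sqrt{x_i}}+3\sum_{i\ne j}\frac{a_{ij}}{\sqrt{x_i}}\,\xi_i|\xi_{ij}|^2+6\sum_{i<j<k}\sqrt{\frac{T_{ijk}}2}\operatorname{Re}(\xi_{ij}\xi_{jk}\xi_{ki}).$$
Each real part in the last sum consists of $\beta^2$ real monomials with coefficients $\pm1$. Hence
$$|C|^2=\sum_i\frac{\varepsilon^2}{x_i}+3\beta\sum_{i\ne j}\frac{a_{ij}^2}{x_i}+3\beta^2\sum_{i<j<k}T_{ijk},\qquad |\operatorname{tr}C|^2=\sum_i\frac1{x_i}\Big(\varepsilon+\beta\sum_{j\ne i}a_{ij}\Big)^2.$$
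Using $\varepsilon=a_{ij}+a_{ji}$, we see that the curvature of the cone is given by the last two terms of (2).

With $t=2\sqrt{\operatorname{Tr}\rho}$, the metric of the cone is $dt^2+\frac{t^2}4K|_{\mathcal D_n}$. Its curvature at $t=2$ is therefore $\operatorname{Scal}_p-D(D-1)/4$. ∎

**Lemma 4.** *Let $E=E_\theta+E_\eta$ be the sum of the second divided differences*
$$E_\theta=\sum_{\rm cyc}\frac{x^{-\varepsilon}}{\theta_{xy}\theta_{xz}},\qquad E_\eta=\sum_{\rm cyc}\frac{x^{\varepsilon}}{\eta_{xy}\eta_{xz}}.$$
*Then $S=E+T$. Consequently*
$$W=2E-T,\qquad\text{where}\quad T=\frac{R+R^{-1}-2}{\theta_{yz}\eta_{yz}},\quad R=\frac{m(x,y)}{m(x,z)}. \tag{3}$$

*Proof.* Let $(A_1,A_2,A_3)=(\theta_{xy},\theta_{yz},\theta_{zx})$, and define $B_i$ in the same way from $\eta$. Both triples sum to zero. Expanding the products in $S$ gives
$$S-E=\sum_{i\ne j}\frac1{A_iB_j}=-\frac1{A_1A_2A_3}\sum_j\frac{A_j^2}{B_j}=\frac{(A_1B_2-A_2B_1)^2}{A_1A_2A_3B_1B_2B_3}=T.$$
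The expression for $T$ in (3) is immediate from its definition. ∎

## 3. Convexity from boundary values

Let $\mathbb H=\{\operatorname{Im}x\ge0\}\setminus\{0\}$, with arguments taken in $[0,\pi]$. Thus $-1$ means $e^{i\pi}$.

**Lemma 5.** *Let $F:(0,\infty)^k\to\mathbb R$, $k\in\{2,3\}$, be symmetric and homogeneous of degree $-1$. Assume:*

1. *$F(e^{\zeta_1},\dots,e^{\zeta_k})$ extends holomorphically to the region where all $|\operatorname{Im}(\zeta_i-\zeta_j)|<2\pi$.*
2. *With the other variables fixed at distinct points of $\mathbb H$, we have $F=o(|x_1|^{-1})$ as $x_1\to0$ and $F=o(|x_1|)$ as $x_1\to\infty$ in $\mathbb H$.*
3. *$\operatorname{Im}F(-1,x_2,\dots,x_k)\le0$ for all $x_2,\dots,x_k>0$.*

*Then $F$ is nonnegative and convex on $(0,\infty)^k$.*

*Proof.* First let all the variables be real and nonzero. If they have the same sign, $F$ is real. If exactly one is negative, then $\operatorname{Im}F\le0$ by assumption 3. If exactly two of three are negative, the same follows from
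$$F(e^{i\pi}x,e^{i\pi}y,z)=-F(x,y,e^{-i\pi}z)=-\overline{F(x,y,e^{i\pi}z)}.$$

Now apply the Phragmén–Lindelöf principle to $\operatorname{Im}F$, one variable at a time. Assumption 2 is the required growth condition, and continuity removes the restriction to distinct points. We obtain $\operatorname{Im}F\le0$ on $\mathbb H^k$.

Fix $\mathbf x\in(0,\infty)^k$ and $\mathbf v\in\mathbb R^k$. The function $f(\zeta)=F(\zeta\mathbf x+\mathbf v)$ has $\operatorname{Im}f\le0$ in the upper half-plane. For large $|\zeta|$ it equals $\zeta^{-1}F(\mathbf x+\mathbf v/\zeta)$. So it is holomorphic at infinity, vanishes there, and is real for large real $\zeta$.

By Nevanlinna's theorem [Do], $f(\zeta)=\int(\zeta+t)^{-1}d\omega(t)$ for a finite positive measure $\omega$ of compact support. For small real $s$ this says
$$F(\mathbf x+s\mathbf v)=\int\frac{d\omega(t)}{1+st}.$$
The value and the second derivative at $s=0$ are nonnegative. ∎

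The functions $U,V,W$ satisfy assumption 1. Indeed, with $\zeta=\log x-\log y$,
$$m(x,y)=(xy)^{\varepsilon/2}\,\frac{\operatorname{shc}(q\zeta/2)}{\operatorname{shc}(p\zeta/2)}$$
is holomorphic and nonzero for $|\operatorname{Im}\zeta|<2\pi$. In (3), the double zero of $\theta_{yz}\eta_{yz}$ at $y=z$ is cancelled by $(R-1)^2$.

They also satisfy assumption 2. Uniformly for $|\operatorname{Im}\zeta|\le\pi$, the function $\alpha$ tends to $0$ as $\operatorname{Re}\zeta\to-\infty$ and to $\varepsilon$ as $\operatorname{Re}\zeta\to+\infty$. This handles $U,V,S$. Moreover,
$$\log R=\int_{\log z}^{\log y}\alpha(s-\log x)\,ds \tag{4}$$
is bounded as a function of $x$, and hence so is $T$.

The rest of the paper verifies assumption 3.

**Proposition 6.** *For $y,z>0$, the imaginary parts of $U(-1,y)$, $V(-1,y)$ and $W(-1,y,z)$ are nonpositive.*

*Proof of Theorem 1 from Proposition 6.* By Lemma 5, $U,V,W$ are nonnegative and convex. So (2) is a symmetric concave function of the eigenvalues. By Davis's theorem [Da], any such function is concave as a function of the matrix.

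Suppose $\rho$ tends to the boundary of $\mathcal D_n$. Its smallest eigenvalue $x$ tends to $0$, while its largest eigenvalue $y$ stays in $[1/n,1]$. Then $a(y,x)\to\varepsilon$. Also $a(x,y)\sim p(x/y)^p$ if $p>0$, and $a(x,y)\sim1/\log(y/x)$ if $p=0$. Thus $U(x,y)\to\infty$ and $\operatorname{Scal}_p(\rho)\to-\infty$.

If $\operatorname{Scal}_p$ were affine on a segment, it would be affine on the whole chord containing it, by real analyticity. This contradicts the boundary behaviour, so the concavity is strict. ∎

*Proof of Corollary 2.* If $\rho\prec\rho'$, then $\rho$ is a convex combination of unitary (in the real case, orthogonal) conjugates of $\rho'$. If the spectra differ, these conjugates are not all equal. This gives part 1. Gibbs states become more mixed as the temperature rises, which gives part 2. For part 3, use $\mathbb 1/n\prec\rho$ and insert $U=V=\varepsilon^2n/2$, $W=3\varepsilon^2n/4$ in (2). ∎

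To prove Proposition 6, define real functions $\sigma,g$ on $\mathbb R$ by
$$\alpha(s-i\pi)=\varepsilon\big(\sigma(s)-ig(s)\big).$$
Then $a(e^s,-1)=\varepsilon(\sigma-ig)$ and $a(-1,e^s)=\varepsilon(1-\sigma+ig)$. Therefore
$$\operatorname{Im}U(-1,e^s)=\varepsilon^2g\,(e^{-s}-1)(2\sigma-1),\qquad \operatorname{Im}V(-1,e^s)=-2\varepsilon^2g\,(1-\sigma+e^{-s}\sigma).$$
The claims for $U$ and $V$ will thus follow from
$$g>0,\qquad 0\le\sigma\le1,\qquad s\,(2\sigma(s)-1)\ge0. \tag{5}$$
For $W$, by symmetry and continuity we may take
$$(x,y,z)=(-1,e^u,e^w),\qquad d=u-w>0.$$

## 4. The Kubo–Mori metric

Let $p=0$. Then $g=\pi/P$ and $2\sigma(s)-1=\tanh\frac s2-2s/P(s)$. The first term of the partial fraction expansion of $\tanh$ gives
$$\tanh\frac s2\ge\frac{4s}{P(s)}\qquad(s\ge0), \tag{6}$$
so (5) holds.

Put $G(s)=\pi(1+e^{-s})/P(s)$. Here $E_\eta=0$, and
$$E=\frac1d\Big(\frac{1+e^{-u}}{u-i\pi}-\frac{1+e^{-w}}{w-i\pi}\Big),\qquad R=\frac{1+y}{1+z}\cdot\frac{w-i\pi}{u-i\pi}.$$
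Hence
$$-\operatorname{Im}E=\frac{G(w)-G(u)}d,\qquad -\operatorname{Im}T=\frac1{y-z}\Big(\frac{y\,G(u)}{1+z}-\frac{z\,G(w)}{1+y}\Big).$$

The function $h=\pi/G=P\ell$ satisfies
$$\frac{h'}h=\frac1{1+e^s}+\frac{2s}P\ge\kappa(s):=\min\Big\{\frac12,\frac1{1+e^s}\Big\},$$
$$h''=\ell(1-\ell)\Big(2+2e^s+4s-P\tanh\frac s2\Big)\ge0 .$$
For $s\le0$, both inequalities follow from (6). For $s\ge0$, the first is clear, and the second follows from $P\tanh\frac s2\le s^2+\pi^2s/2\le 2e^s+4s$.

Since $h$ is convex,
$$-\operatorname{Im}E=G(u)\,\frac{h(u)-h(w)}{d\,h(w)}\ge G(u)\kappa(w).$$
Since $G(w)\ge G(u)$ and $z<y$,
$$-\operatorname{Im}T\le G(u)\,\frac{1+y+z}{(1+y)(1+z)}\le2G(u)\kappa(w).$$
Therefore $\operatorname{Im}W=\operatorname{Im}(2E-T)\le0$. This proves Proposition 6 for $p=0$, and with it Petz's conjecture. ∎

## 5. The boundary functions for $0<p<\frac12$

We use the following form of Cauchy's formula twice. Let $f$ be bounded and holomorphic on $\mathbb C\setminus(-\infty,0]$, real on $(0,\infty)$, and continuous up to each side of the cut. Suppose $f(Z)=O(|Z|^\gamma)$ at $0$ for some $\gamma>0$. Integrating $f(\zeta)/(\zeta(\zeta-Z))$ over a keyhole contour gives
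$$f(Z)=\frac1\pi\int_0^\infty\frac Z{Z+t}\,\operatorname{Im}f(-t+i0)\,\frac{dt}t. \tag{7}$$

Define
$$\mu(s)=2(1+e^s)(1-\sigma(s))-1,\qquad M(s)=\exp\Big(\varepsilon\int_0^s\sigma\Big),\qquad r(s)=\frac\pi{\sqrt{P(s)}}.$$

**Lemma 7.**

(a) *The function $\sigma$ is increasing, concave on $[0,\infty)$, and satisfies $0<\sigma<1$ and $\sigma(s)+\sigma(-s)=1$. The function $g$ is positive, even, and decreasing on $[0,\infty)$, and $g(s)e^{-s/2}$ is decreasing on $\mathbb R$. In particular, (5) holds.*

(b) *For $s\ge0$, we have $\sigma(s)\le\ell(s)$ and*
$$2\sigma(s)M(s)\le r(s)e^{qs}\le2\mu(s).$$

(c) *For all $s\in\mathbb R$, we have $\mu(s)\ge\frac12$.*

*Proof of (a).* Apply (7) to $\alpha$ as a function of $Z=e^{\zeta/2}$. This gives
$$\alpha(\zeta)=\varepsilon\int_{\mathbb R}\frac{\nu(t)\,dt}{1+e^{(t-\zeta)/2}},\qquad \nu(t)=\frac{\sin2\pi p}{4\pi\varepsilon}\Big(\frac p{\cosh pt-\cos2\pi p}+\frac q{\cosh qt-\cos2\pi p}\Big).$$
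The density $\nu$ is positive, even, and decreasing on $[0,\infty)$. It has mass one because $\alpha(+\infty)=\varepsilon$. Setting $\zeta=s-i\pi$ gives
$$\sigma=\nu*\ell,\qquad g=\nu*\frac1{2\cosh(\cdot/2)}.$$

A convolution of two even integrable functions that decrease on $[0,\infty)$ has the same properties. (This observation of Wintner follows by writing both as mixtures of indicators of centred intervals.) Apply it to $g$ and to $\sigma'=\nu*\ell'$. The remaining assertions are inherited directly from the two kernels.

*Proof of (b).* Put $c=\cos\pi p=\sin(\pi\varepsilon/2)$. By (1),
$$\varepsilon\sigma=\frac\varepsilon2+b_q-b_p,\qquad b_p=\frac p2\,\frac{\sinh ps}{\cosh ps-c},\qquad b_q=\frac q2\,\frac{\sinh qs}{\cosh qs+c}.$$
With $N=c\sinh\frac s2-\sinh\frac{\varepsilon s}2$, we have
$$b_p-\frac p2\tanh\frac s2=\frac{pN}{2\cosh\frac s2\,(\cosh ps-c)},\qquad \frac q2\tanh\frac s2-b_q=\frac{qN}{2\cosh\frac s2\,(\cosh qs+c)}. \tag{8}$$
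These two quantities add up to $\varepsilon(\ell-\sigma)$.

The cubic $(3t-t^3)/2$ is the Hermite interpolant of $\sin(\pi t/2)$ at the nodes $-1,-1,0,1,1$. The fifth derivative of $\sin(\pi t/2)$ is nonnegative on $[-1,1]$, so the remainder formula gives
$$c\ge\tfrac12\varepsilon(3-\varepsilon^2)=\varepsilon(1+2pq).$$
Together with $\sinh\frac{\varepsilon s}2\le\varepsilon\sinh\frac s2$, this yields
$$N\ge\varepsilon q\Big(\sinh\frac s2-\sinh\frac{\varepsilon s}2\Big)=2\varepsilon q\cosh\frac{qs}2\sinh\frac{ps}2\ge0. \tag{9}$$
Thus $\sigma\le\ell$ and $b_q\le\frac12\tanh\frac s2$. Also,
$$\int_0^sb_p=\frac12\log\Big(1+\frac{\sinh^2(ps/2)}{\sin^2(\pi p/2)}\Big)\ge-\log r(s).$$
It follows that $M(s)\le e^{\varepsilon s/2}\cosh(s/2)\,r(s)$. Multiplying by $2\sigma\le2\ell=e^{s/2}/\cosh(s/2)$ gives $2\sigma M\le re^{qs}$.

For the lower bound on $\mu$, let $s>0$ and note that
$$\mu=1+2(1+e^s)(\ell-\sigma),\qquad \cosh ps-c=2\sinh^2\frac{ps}2+2\sin^2\frac{\pi p}2\le\frac{2P(s)}{s^2}\sinh^2\frac{ps}2 .$$
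Keep only the first quantity in (8) and use (9). This gives
$$\mu(s)\ge1+\frac{2qs}{P(s)}(1+e^{qs})\frac{ps}{1-e^{-ps}}.$$
Put $t=qs$. Since $ps/(1-e^{-ps})\ge1+ps/2$,
$$P(s)e^{-qs}\mu(s)\ge\varphi(t)+pst,\qquad \varphi(t)=(t^2+2t+\pi^2)e^{-t}+2t.$$
We must bound this below by $\psi(s)$, where $\psi=\frac\pi2\sqrt P$. As $t\le s\le2t$, we have $\psi(s)-\psi(t)\le(s^2-t^2)/4\le pst$. So it suffices to prove $\varphi\ge\psi$ on $[0,\infty)$.

Both functions are convex, since $\varphi''=(t^2-2t+\pi^2-2)e^{-t}$. The tangents to $\varphi$ at $2$ and $3$ give, for $t\ge0$,
$$\varphi(t)\ge5.6+0.39\,t,\qquad \varphi(t)\ge3.7+1.16\,t .$$
Since $\psi(0)<5$, $\psi(2)<6$ and $\psi(4)<8$, the first line dominates $\psi$ on $[0,2]$ and the second on $[2,4]$. For $t\ge4$ we have $\psi(t)\le2t\le\varphi(t)$, because $\psi(t)/t$ decreases.

*Proof of (c).* For $s\ge0$, the inequality $\sigma\le\ell$ gives $\mu\ge1$. For $s=-t<0$, we need $(1+e^{-t})\sigma(t)\ge\frac34$.

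Expanding (1) in partial fractions gives
$$\frac{\alpha(\zeta)}\varepsilon=\frac12+\sum_{k\ge1}\frac{8\pi^2k^2\zeta}{(4\pi^2k^2+p^2\zeta^2)(4\pi^2k^2+q^2\zeta^2)}.$$
Take $\zeta=\pi(1-i)$ and put $p_k=p^2/(2k^2)$, $q_k=q^2/(2k^2)$. Then
$$\sigma(\pi)=\frac12+\sum_{k\ge1}\frac1{2\pi k^2}\cdot\frac{1+p_k+q_k-p_kq_k}{(1+p_k^2)(1+q_k^2)}\ge\frac12+\frac\pi{12}.$$
Here we used $p_k^2+q_k^2+p_kq_k+p_k^2q_k^2\le(p_k+q_k)^2\le p_k+q_k$.

By (a), it follows that $\sigma(t)\ge\frac12+\frac t{12}$ on $[0,3]$, and $\sigma(t)\ge\frac34$ for $t\ge3$. It remains to check $(6+t)(1+e^{-t})\ge9$, that is, $(3-t)e^t\le6+t$. For $t\le\frac32$ this follows from $(3-t)e^t\le3+2t+t^2/2$. For $t\ge\frac32$ it follows from $(3-t)e^t\le e^2<7.5$. ∎

## 6. The sign of $\operatorname{Im}W$ for $0<p<\frac12$

For a positive weight $\omega$ on $[w,u]$, write $\langle f\rangle_\omega=\int_w^uf\omega\big/\int_w^u\omega$. Chebyshev's integral inequality states:
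$$\text{if $f$ and $\omega_1/\omega_2$ are decreasing, then }\langle f\rangle_{\omega_1}\ge\langle f\rangle_{\omega_2}. \tag{10}$$
Put $\Sigma=\int_w^u\sigma$ and $\Gamma=\int_w^ug$. Note that $\theta_{yz}=\int_w^ue^{ps}ds$ and $\eta_{yz}=\int_w^ue^{qs}ds$.

### 6.1 Reduction to a weighted mean

By (4), $\log R=\varepsilon(\Sigma-i\Gamma)$. So (3) gives
$$-\operatorname{Im}T=\frac{2\sinh(\varepsilon\Sigma)\sin(\varepsilon\Gamma)}{\theta_{yz}\eta_{yz}}\le\frac{\varepsilon^2\Gamma}{\theta_{yz}}\,H,\qquad H:=\frac{2\sinh(\varepsilon\Sigma)}{\varepsilon\,\eta_{yz}}. \tag{11}$$

At the point $(-1,e^s,e^s)$ we have $-\operatorname{Im}T=2\varepsilon^2g\sigma e^{-s}$. Directly from the definition of $S$, we also have $-\operatorname{Im}S=\varepsilon^2g\,(2-2\sigma+e^{-s})$ there. By Lemma 4,
$$-\operatorname{Im}E(-1,e^s,e^s)=\varepsilon^2g(s)\mu(s)e^{-s}. \tag{12}$$

Since a divided difference is the mean of a derivative,
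$$E_\theta(-1,y,z)=\big\langle E_\theta(-1,e^s,e^s)\big\rangle_{e^{ps}},\qquad E_\eta(-1,y,z)=\big\langle E_\eta(-1,e^s,e^s)\big\rangle_{e^{qs}}. \tag{13}$$

We claim that $j(s)=\operatorname{Im}E_\eta(-1,e^s,e^s)$ is decreasing. With $Z=y^q$ and $\gamma=\varepsilon/q\in(0,1)$,
$$\operatorname{Im}\frac{y^\varepsilon-e^{i\pi\varepsilon}}{\eta(y)-\eta(-1)}=q\sin(\pi q)\,\big(f(Z)-1\big),\qquad f(Z)=\frac{Z^2+Z^\gamma}{Z^2-2Z\cos\pi q+1}.$$
Differentiating with respect to $\eta(y)$ gives $j(s)=q^2\sin(\pi q)f'(e^{qs})$. The numerator of $f$ vanishes at both zeros $e^{\pm i\pi q}$ of the denominator, so (7) applies to $f$. Since $\sin\pi\gamma>0$, we have $\operatorname{Im}f(-t+i0)>0$ for $t>0$. By (7), $f$ is concave on $(0,\infty)$, which proves the claim.

By (10), $\langle j\rangle_{e^{qs}}\le\langle j\rangle_{e^{ps}}$. Thus (12) and (13) give
$$-2\operatorname{Im}E\ge2\varepsilon^2\langle g\mu e^{-s}\rangle_{e^{ps}}=\frac{\varepsilon^2\Gamma}{\theta_{yz}}\,\langle\lambda\rangle_g,\qquad \lambda(s):=2\mu(s)e^{-qs}.$$
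In view of (11) and $W=2E-T$, it remains to prove
$$\langle\lambda\rangle_g\ge H. \tag{14}$$
By Lemma 7, $\lambda(s)\ge e^{-qs}$ for all $s$, and $\lambda(s)\ge r(s)$ for $s\ge0$. We distinguish three cases.

### 6.2 The case $u+w\le0$

Here $\Sigma\le d/2$, because $\sigma-\frac12$ is odd and increasing. By (10) and Lemma 7(a),
$$\eta_{yz}\langle\lambda\rangle_g\ge\eta_{yz}\langle e^{-qs}\rangle_{e^{s/2}}=d\,\frac{\operatorname{shc}\frac{(1+\varepsilon)d}4\,\operatorname{shc}\frac{\varepsilon d}4}{\operatorname{shc}\frac d4}\ge d\operatorname{shc}\frac{\varepsilon d}2\ge\eta_{yz}H.$$
The middle inequality holds because $\log\operatorname{shc}$ is convex and $(1+\varepsilon,\varepsilon)$ majorizes $(1,2\varepsilon)$.

### 6.3 The case $w\ge0$

By (10) and Lemma 7(a),(b),
$$\langle\lambda\rangle_g\ge\langle r\rangle_{e^{qs}}\ge\frac2{\eta_{yz}}\int_w^u\sigma M=\frac{2M(w)(e^{\varepsilon\Sigma}-1)}{\varepsilon\,\eta_{yz}}\ge H.$$

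### 6.4 The case $w=-v$ with $0<v<u$

Let $\Lambda(s)=e^{-qs}$ for $s\le0$ and $\Lambda(s)=r(s)$ for $s\ge0$. This function is decreasing, and $\Lambda\le\lambda$. We will prove
$$H\le1\qquad\text{and}\qquad H\le\langle\Lambda\rangle_1. \tag{15}$$

These bounds imply (14). Indeed, by Lemma 7(a), the restriction of $g$ to $[-v,u]$ is a positive mixture of indicators of two kinds of intervals:

- On $[-t,t]$ with $t\le v$, the mean of $\lambda$ is at least that of $e^{-qs}$, hence at least $1$.
- On $[-v,t]$ with $v\le t\le u$, the mean of $\lambda$ is at least that of $\Lambda$, hence at least $\langle\Lambda\rangle_1$.

*First bound in (15).* We have $\int_{-v}^v\sigma=v$, and so $\int_{-v}^s\sigma\le s$ for $s\ge v$. For $s\ge0$ we also have
$$\sigma(s)\cosh\varepsilon s\le\ell(s)\,e^{\varepsilon s/2}\cosh\frac s2=\frac12e^{qs}.$$
Since $\varepsilon\le q$,
$$\frac{\sinh\varepsilon\Sigma}\varepsilon\le\frac{\sinh\varepsilon v}\varepsilon+\int_v^u\sigma(s)\cosh(\varepsilon s)\,ds\le\frac{\sinh qv}q+\frac12\int_v^ue^{qs}ds=\frac{\eta_{yz}}2 .$$

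*Second bound in (15).* Put
$$\xi=qv,\quad\tau=qu,\quad I=1-e^{-\xi},\quad J=e^\tau-1,\quad A=\frac{e^\xi-1}\xi,\quad B=\frac qJ\int_0^ur(s)e^{qs}ds.$$
Then $q\eta_{yz}=I+J$ and $A\ge1\ge B$. By (10), applied on $[0,u]$,
$$\langle\Lambda\rangle_1\ge\frac{\xi A+\tau B}{\xi+\tau}.$$

Next, $\varepsilon\Sigma\le\varepsilon v/2+\log M(u)$. Concavity in $M$ gives $\sinh(b+\log M)\le\sinh b+(M-1)\cosh b$, which we use with $b=\varepsilon v/2\le\xi/2$. Moreover,
$$\frac2\varepsilon\sinh\frac{\varepsilon v}2\le\frac2q\sinh\frac\xi2\le\frac{AI}q,\qquad \frac2\varepsilon\big(M(u)-1\big)=\int_0^u2\sigma M\le\frac{BJ}q .$$
Hence
$$H\le\frac{AI+BJ\cosh(\xi/2)}{I+J}.$$
Put $Q=\cosh\frac\xi2-1$. After clearing denominators, it suffices to show
$$(A-B)(\xi J-\tau I)\ge(\xi+\tau)BJQ.$$
Because $\xi<\tau$,
$$\frac{\tau I}{\xi J}=e^{-(\xi+\tau)/2}\,\frac{\operatorname{shc}(\xi/2)}{\operatorname{shc}(\tau/2)}\le\frac2{2+\xi+\tau}.$$
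So it suffices to show
$$\frac{e^\xi-1}B-\xi\ge(2+\xi+\tau)\,Q. \tag{16}$$

We claim that
$$\frac1B\ge1+\frac{\max(\tau-2,0)}8. \tag{17}$$
For $\tau\le2$ this is just $B\le1$. For $\tau\ge2$ it follows from
$$BJ\le\int_0^\tau r(t)e^t\,dt\le\frac{8(e^\tau-1)}{\tau+6}.$$
The first inequality uses $r(t/q)\le r(t)$. The second holds at $\tau=2$, since $r\le1$. For $\tau\ge2$, the derivative of its right side is at least
$$\frac{8(\tau+5)e^\tau}{(\tau+6)^2}\ge\frac{7e^\tau}{\tau+6}\ge r(\tau)e^\tau .$$
The last step is the Cauchy–Schwarz inequality $\pi(\tau+6)\le\sqrt{\pi^2+36}\,\sqrt{P(\tau)}$. This proves (17).

Finally,
$$e^\xi-1-\xi\ge(\xi+4)\,Q,\qquad e^\xi-1\ge8Q.$$
The first inequality holds coefficient by coefficient in the Taylor series. In the second, the difference of the two sides is at least $\xi-\xi^2/2+\xi^3/6\ge0$. Together with (17), these inequalities give (16).

This proves (14) in all cases. The proofs of Proposition 6, Theorem 1 and Corollary 2 are complete. ∎

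## References

[A1] A. Andai, *On the monotonicity conjecture for the curvature of the Kubo–Mori metric*, arXiv:math-ph/0310064.

[A2] A. Andai, *Monotone Riemannian metrics on density matrices with non-monotone scalar curvature*, J. Math. Phys. 44 (2003); arXiv:math-ph/0305060.

[Da] C. Davis, *All convex invariant functions of hermitian matrices*, Arch. Math. 8 (1957), 276–278.

[Di] J. Dittmann, *On the curvature of monotone metrics and a conjecture concerning the Kubo–Mori metric*, Linear Algebra Appl. 315 (2000); arXiv:quant-ph/9906009.

[Do] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation*, Springer, 1974.

[GI03] P. Gibilisco and T. Isola, *Wigner–Yanase information on quantum state space: the geometric approach*, J. Math. Phys. 44 (2003), 3752–3762.

[GI05] P. Gibilisco and T. Isola, *On the monotonicity of scalar curvature in classical and quantum information geometry*, J. Math. Phys. 46 (2005); arXiv:math-ph/0407007.

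[H] F. Hansen, *Metric adjusted skew information*, Proc. Natl. Acad. Sci. USA 105 (2008), 9909–9916; arXiv:math-ph/0607049.

[MPA] P. W. Michor, D. Petz and A. Andai, *On the curvature of a certain Riemannian space of matrices*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3 (2000); arXiv:math/9909157.

[P94] D. Petz, *Geometry of canonical correlation on the state space of a quantum system*, J. Math. Phys. 35 (1994), 780–795.

[P96] D. Petz, *Monotone metrics on matrix spaces*, Linear Algebra Appl. 244 (1996), 81–96.

[PH] D. Petz and H. Hasegawa, *On the Riemannian metric of α-entropies of density matrices*, Lett. Math. Phys. 38 (1996), 221–225.

[Sh] H. Shima, *The Geometry of Hessian Structures*, World Scientific, 2007.
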